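\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}[1]{\mathrel{\mathop{\mathpalette\Ind{}}\nolimits_{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
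\newcommand{\val}{\operatorname{val}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[An Ax-Kochen-Ershov principle for forking]{An Ax-Kochen-Ershov principle for forking in Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize forking over an arbitrary, possibly imaginary, base in every Henselian valued field of residue characteristic zero. A global type does not fork if and only if the valuation it induces on polynomials is invariant, and its canonical elements in the value group and in the sets internal to the residue field do not fork. If the residue field is NTP$_2$, a definable set does not fork over a model if and only if it contains the pullback, by a map defined over that model, of a product of non-forking sets of the residue field and the value group. In ultraproducts of the $p$-adic fields, forking of global types depends only on their quantifier-free part, and the non-forking sets are those of positive measure for some invariant Keisler measure.
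\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ax, Kochen and Ershov, one expects a model-theoretic question about a Henselian valued field $K$ of residue characteristic zero to reduce to questions about its residue field $k$ and its value group $\Gamma$. For forking, such a reduction has been available only when immediate extensions play no role. Haskell, Hrushovski and Macpherson obtained one in algebraically closed valued fields (\cite{HHM}, chapter 13), and it was extended to real closed valued fields \cite{EHM} and to other Henselian fields (\cite{Vic}, \cite{EHS}). All these results need a maximally complete base, or at least a separated extension.

Hossain \cite{Hos} started the study of forking over arbitrary bases. He analysed unary types, and deduced sufficient conditions for a set to be an extension base. In his thesis \cite{HosThesis} he proposes three steps towards a full description: to understand forking in immediate extensions, to understand it in the leading term structure $\RV$, and to glue the two together. The second step is addressed in \cite{HosROAG} and \cite{HosSES}. He also points out that the naive transfer principle is false, since a transcendental immediate extension forks with itself while adding nothing to $k$ or $\Gamma$.

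In this paper we find a correct transfer principle, with no hypothesis on $k$, on $\Gamma$, on the base or on the type. Let $\M$ be a monster model, $A=\acl^{eq}(A)$ a small subset of $\M^{eq}$, and $c$ a finite tuple from the field sort of an elementary extension of $\M$. The \textit{valuation of $c$} is the relation $\val P(c)\leq\val Q(c)$ between polynomials over $K(\M)$, that is, the quantifier-free type of $c$. An element $f(c)$, with $f$ an $\M$-definable function, is \textit{$A$-canonical} if it does not change when $f$ is replaced by an $A$-conjugate. A typical example is $\val(c-b)$, where $c$ is generic in an intersection of $A$-balls and $b$ is any point of $\M$ in that intersection. We write $\Gamma_A(c)$ for the set of $A$-canonical elements of $\Gamma$, and $k_A(c)$ for the set of those which lie in an $A$-definable $k$-internal set.

\begin{theorem}\label{introTypes}
In any Henselian valued field of residue characteristic zero, $\tp(c/\M)$ does not fork over $A$ if and only if the following conditions hold:
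\begin{enumerate}
\item The valuation of $c$ is invariant under $\Aut(\M/A)$.
\item $\tp(\Gamma_A(c)/\Gamma(\M))$ does not fork over $\Gamma^{eq}(A)$ in the ordered group $\Gamma$.
\item $\tp(k_A(c)/\M)$ does not fork over $A$.
\end{enumerate}
\end{theorem}

The third condition is a condition on the residue field (Remark \ref{transfer}). The only $k$-internal sets that are needed are finite-dimensional $k$-vector spaces and torsors of the groups $k^*/(k^*)^n$. Such twisted sets already occur for $\RV$ in \cite{HosSES}. Over a model they are untwisted, and we get:

\begin{corollary}\label{introModels}
Let $M\prec\M$ be small, and let $M'\subset\M$ be any maximal immediate extension of $M$. Then $\tp(c/\M)$ does not fork over $M$ if and only if the valuation of $c$ is invariant under $\Aut(\M/M)$, and
$$k^{eq}(M'c)\ind{k(M)}k(\M)\quad\text{in }k,\qquad\Gamma(M'c)\ind{\Gamma(M)}\Gamma(\M)\quad\text{in }\Gamma.$$
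\end{corollary}

Example \ref{example} shows that $M'$ cannot be replaced by $M$. Our second theorem is about definable sets, and neither immediate extensions nor global types appear in its statement. An \textit{$M$-box} is a set $f^{-1}(Y\times Z)$, where $f$ is an $M$-definable partial map to $k^{eq}\times\Gamma^s$, the sets $Y$ and $Z$ are definable in $k$ and $\Gamma$ with any parameters, and $Y\times Z$ lies in the image of $f$. The box is \textit{non-forking} if $Y$ does not fork over $k(M)$ and $Z$ does not fork over $\Gamma(M)$.

\begin{theorem}\label{introSets}
Suppose that $k$ is NTP$_2$. A definable subset of $K^n$ does not fork over a model $M$ if and only if it contains a non-forking $M$-box. It does not fork over an extension base $A$ if and only if it contains a non-forking $M$-box for every model $M\supset A$.
\end{theorem}

The implications from left to right hold for every $k$. The theorem is an analogue, relative to $k$ and $\Gamma$, of the descriptions of forking over models by definable types in o-minimal, VC-minimal and some dp-minimal theories (\cite{Dolich}, \cite{CS}, \cite{SS}).

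A Henselian valued field is \textit{pseudo-local} if $k$ is pseudofinite of characteristic zero and $\Gamma\equiv\Z$. The non-principal ultraproducts of the fields $\Q_p$ are the main examples. There, the first condition of Theorem \ref{introTypes} is the only one.

\begin{theorem}\label{introLocal}
In a pseudo-local field, the following are equivalent:
\begin{itemize}
\item $\tp(c/\M)$ does not fork over $A$.
\item The valuation of $c$ is invariant under $\Aut(\M/A)$.
\item $\tp(c/\M)$ is in the support of an $\Aut(\M/A)$-invariant Keisler measure.
\end{itemize}
In particular, a definable subset of $K^n$ forks over $A$ if and only if it has measure zero for every $\Aut(\M/A)$-invariant Keisler measure.
\end{theorem}

In \cite{HosThesis}, such a measure is obtained for Abhyankar extensions, under further hypotheses. The last assertion fails in some simple theories \cite{CHKKMPR} and in some NIP theories \cite{PS}.

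Several ideas come from earlier work. The use of separated bases to compute leading terms goes back to \cite{HHM}. Hils and Rideau-Kikuchi (\cite{HR}, section 4), and then Rideau-Kikuchi and Vicar\'ia \cite{RV}, compute canonical generators for the leading terms of a quantifier-free type. They deduce that its completions are invariant once $\RV$ and certain $k$-vector spaces are added to the base. Proposition \ref{generators} is a version of their computation for arbitrary imaginary bases and value groups. A canonical measure on the completions of a quantifier-free type is used by Johnson \cite{Joh} to study forking in fields with several valuations. Ours is modelled on his, and on the measure of pseudofinite fields \cite{CDM}.

Section \ref{prelims} fixes notations and recalls quantifier elimination. Section \ref{valuations} is about invariant valuations. We describe them by triangular bases, we show that invariance over all the models containing $A$ implies invariance over $A$, and we extract canonical elements from a triangular basis. Section \ref{forking} gathers what we need about forking. The three theorems are proved in section \ref{main}.

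\section{Preliminaries on Henselian valued fields}\label{prelims}

\subsection{Notations}
We fix a complete theory $T$ of Henselian valued fields of residue characteristic zero, and a $\kappa$-saturated, strongly $\kappa$-homogeneous $\M\models T$, where $\kappa$ is a large strong limit cardinal. \textit{Small} means of size less than $\kappa$, and a \textit{model} is a small elementary substructure of $\M$. Global types, that is, complete types over $\M$, are realized in an $|\M|^+$-saturated $\N\succ\M$. We work in $T^{eq}$, and \textit{definable} means definable with parameters from $\M$. \textbf{The letter $A$ always denotes a small set with $A=\acl(A)$.} When a model is used as such a base, it is identified with its definable closure.

We write $K$, $\mathcal{O}$, $k$, $\Gamma$ for the field, the valuation ring, the residue field and the value group, and we put $F=K(\M)$. For a sort $S$ and a set $C$, we put $S(C)=S\cap\dcl(C)$. The group $\RV$ is the quotient of $K^*$ by the units of residue $1$. The map $\rv:K^*\to\RV$ is extended by $\rv(0)=0$. The \textit{$\RV$-structure} is the exact sequence
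$$1\longrightarrow k^*\longrightarrow\RV\xrightarrow{\ \val\ }\Gamma\longrightarrow 0,$$
together with the field structure of $k$, the order of $\Gamma$, and the extra point $0$. For a valued field $L$, we write $\res(L)$, $\val(L)$, $\rv(L)$ for its residue field, its value group and its group of leading terms. A definable set is \textit{$k$-internal} if it is the image of a definable subset of some $k^r$ under a definable map.

For $n\geq0$ we define $\rho_n:\RV\to k^*/(k^*)^n$ as follows. If $\val(r)\in n\Gamma$, then $r=us^n$ with $u\in k^*$ and $s\in\RV$, and $\rho_n(r)$ is the class of $u$. Otherwise $\rho_n(r)=1$. On $\val^{-1}(n\Gamma)$, the map $\rho_n$ is a homomorphism which is trivial on the group $\RV^{(n)}$ of $n$-th powers. Note that $\rho_0$ is the identity on $k^*$.

\subsection{Model-theoretic facts}

\begin{fact}[\cite{Bas}; \cite{Fle}, Proposition 4.3]\label{QE}
Modulo $T$, every formula with variables $x$ in $K$ and $y$ in the $\RV$-structure is equivalent to one of the form $\psi(\rv P_1(x),\dots,\rv P_r(x),y)$, where $P_i\in\Z[x]$ and $\psi$ is a formula of the $\RV$-structure.
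\end{fact}

\begin{fact}[\cite{ACGZ}, section 4.1]\label{QERV}
Every formula of the $\RV$-structure, with variables $y$ in $\RV$, $u$ in $k$ and $w$ in $\Gamma$, is equivalent to a Boolean combination of formulas of $k^{eq}$ in $u$ and in terms $\rho_n(y^\alpha)$, and of formulas of $\Gamma$ in $w$ and in terms $\val(y^\alpha)$. Here $y^\alpha$ is a monomial with exponents in $\Z$.
\end{fact}

The next corollary is an immediate consequence of these two facts.

\begin{corollary}\label{orth}
Let $L$ be a subfield of $F$, and $S$ a sort of $k^{eq}$. Every $L$-definable subset of $S\times\Gamma^s$ is a finite union of products $Y\times Z$, where $Y$ is definable in the field $k$ over $\bigcup_n\rho_n(\rv(L))$, and $Z$ is definable in the ordered group $\Gamma$ over $\val(L)$.
\end{corollary}

A valued field is \textit{maximal} if it has no proper immediate extension. For the first two items below, see \cite{vdD}. For the third, see \cite{HHM}, chapter 12.

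\begin{fact}\label{maximal}\leavevmode
\begin{enumerate}
\item An extension of Henselian fields of residue characteristic zero is elementary if the extensions of residue fields and of value groups are. In particular, every model has a maximal immediate extension inside $F$, and such an extension is a model.
\item Let $L$ be Henselian of residue characteristic zero. If a pseudo-Cauchy sequence of $L$ has no pseudo-limit in $L$, then each of its pseudo-limits generates an immediate extension of $L$.
\item Let $M$ be a maximal model, $V$ a finite-dimensional $M$-subspace of $K(\N)$, and $y\in K(\N)\setminus V$. Then $\val$ attains a maximum on $y+V$.
\end{enumerate}
\end{fact}

\section{Invariant valuations}\label{valuations}

In this section we fix a finite tuple $c$ from $K(\N)$. Automorphisms of $\M$ act on $F[x]$ through the coefficients. The valuation of $c$ is \textit{$A$-invariant} if for all $P,Q\in F[x]$ and $\sigma\in\Aut(\M/A)$,
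$$\val P(c)\leq\val Q(c)\iff\val(\sigma P)(c)\leq\val(\sigma Q)(c).$$

\subsection{Frames}
Enumerate the monomials in $x$ in order type $\omega$, and keep those whose value at $c$ is not in the $F$-span of the values of the earlier ones. We get monomials $(w_j)_j$, indexed by an initial segment of $\omega$, such that $(w_j(c))_j$ is an $F$-basis of $F[c]$. The ideal $\mathfrak{p}$ of $c$ over $F$ is spanned by the polynomials
\begin{equation}\label{relations}
x^\alpha-\sum_j\lambda_{\alpha j}w_j,
\end{equation}
where the $\lambda_{\alpha j}\in F$ are the coordinates of $c^\alpha$ in this basis. An automorphism which preserves the valuation of $c$ preserves $\mathfrak{p}$, so it fixes every $\lambda_{\alpha j}$.

\begin{definition}
A \textit{frame} is a sequence $e=(e_j)_j$ with $e_j\in w_j+\sum_{i<j}Fw_i$. We identify it with the countable tuple of its coefficients. It is \textit{separated} if
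$$\val\Big(\sum_ja_je_j(c)\Big)=\min_j\big(\val a_j+\val e_j(c)\big)$$
for every finitely supported family $(a_j)_j$ in $F$.
\end{definition}

A frame is separated if and only if, for each $j$, the value $\val e_j(c)$ is the maximum of $\val$ on $w_j(c)+\sum_{i<j}Fw_i(c)$. One direction is clear. For the other, maximality gives $\val(a_je_j(c)+y)=\min(\val(a_je_j(c)),\val y)$ for every $y$ in the span of the earlier $e_i(c)$, and we conclude by induction. So the values
$$\gamma_j=\val e_j(c)\in\Gamma(\N)$$
are the same for all separated frames $e$.

For two frames $e$, $e'$, let $g(e,e')$ be the unipotent triangular matrix defined by $e'_j=\sum_{i\leq j}g_{ji}(e,e')e_i$. Its entries are polynomials over $\Z$ in $e$ and $e'$, and
\begin{equation}\label{cocycle}
g(e,e'')=g(e',e'')\,g(e,e').
\end{equation}
When a separated frame exists, we put, for all $i$ and $j$,
$$C_{ji}=\{\beta\in\Gamma(\M)\mid\beta+\gamma_i\geq\gamma_j\},\qquad I_{ji}=\{a\in F\mid\val a+\gamma_i\geq\gamma_j\}.$$
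The $I_{ji}$ are additive groups, and $I_{jl}I_{li}\subset I_{ji}$. If $e$ is separated, then $e'$ is separated if and only if $g_{ji}(e,e')\in I_{ji}$ for all $i<j$. An automorphism which preserves the valuation of $c$ sends separated frames to separated frames, so it preserves each $C_{ji}$.

\begin{lemma}\label{frameExists}
Let $M$ be a maximal model. If the valuation of $c$ is $M$-invariant, then there is a separated frame with coefficients in $M$.
\end{lemma}

\begin{proof}
By Fact \ref{maximal}, choose $e_j\in w_j+\sum_{i<j}Mw_i$ with $\val e_j(c)$ maximal. The equality that defines separatedness then holds for coefficients in $M$. Suppose that it fails for some $(a_j)_j$ in $F$. We may discard the terms whose value is not minimal, and call $J$ the set of remaining indices.

For $i,j\in J$, the difference $\val e_i(c)-\val e_j(c)$ is in $\Gamma(\M)$. By invariance it is fixed by $\Aut(\M/M)$, so it is in $\Gamma(M)$. Hence there are non-zero $M$-multiples $P_j$ of the $e_j$, for $j\in J$, which all have the same value $\gamma$ at $c$. For $u\in\mathcal{O}(\M)^J$, the condition $\val(\sum_ju_jP_j(c))>\gamma$ depends only on $\res(u)$. It defines a subspace of $k(\M)^J$ which is non-zero by assumption, and invariant under $\Aut(\M/M)$. The reduced echelon basis of this subspace is fixed by $\Aut(\M/M)$, so it lies in $k(M)^J$. A lift to $M$ of one of its vectors contradicts separatedness over $M$.
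\end{proof}

\subsection{From models to imaginary bases}

\begin{lemma}\label{cuts}
Let $C$ be a final segment of $\Gamma(\M)$ which is invariant under $\Aut(\M/M)$ for every model $M\supset A$. Then $C$ is invariant under $\Aut(\M/A)$.
\end{lemma}

\begin{proof}
Otherwise there are $\alpha\notin C$ and $\sigma\in\Aut(\M/A)$ with $\sigma\alpha\in C$. The sequence $(\sigma^n\alpha)_n$ is increasing, and any two of its terms $\beta<\beta'$ satisfy the following type-definable condition: there is $z\leq\beta'$ with $(\beta,z)\equiv_A(\alpha,\sigma\alpha)$. By Ramsey's theorem and compactness, the first two terms of some $A$-indiscernible sequence satisfy this condition. After conjugating, these terms are $\alpha$ and some $\alpha'\geq\sigma\alpha$. An $A$-indiscernible sequence is indiscernible over some model containing $A$, so $\alpha'\notin C$. This contradicts $\alpha'\geq\sigma\alpha\in C$.
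\end{proof}

\begin{proposition}\label{descent}
Suppose that the valuation of $c$ is $M$-invariant for every model $M\supset A$. Then it is $A$-invariant. Moreover, the $\lambda_{\alpha j}$ are in $A$, a separated frame exists, and the $C_{ji}$ are invariant under $\Aut(\M/A)$.
\end{proposition}

\begin{proof}
The $\lambda_{\alpha j}$ belong to every model containing $A$, hence to $\acl(A)=A$. Lemma \ref{frameExists} gives a separated frame $e$. By Lemma \ref{cuts}, the $C_{ji}$ and the $I_{ji}$ are invariant under $\Aut(\M/A)$. Let $\E$ be the set of $A$-conjugates of $e$. We claim that $g_{ji}(e',e'')\in I_{ji}$ for all $e',e''\in\E$ and $i<j$.

First, this is true if $e'\equiv_Me''$ for some model $M\supset A$. Indeed, take $\tau\in\Aut(\M/A)$ with $\tau e'=e$. Then $\tau e''$ is conjugate to $e$ over the model $\tau M$, so it is separated, and $g_{ji}(e,\tau e'')\in I_{ji}$. Now apply $\tau^{-1}$.

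Suppose that the claim fails for some $i<j$, with $j-i$ minimal, and write $h=g_{ji}$. By \eqref{cocycle}, minimality, and the inclusions $I_{jl}I_{li}\subset I_{ji}$, we have on $\E$
$$h(e',e''')\equiv h(e',e'')+h(e'',e''')\pmod{I_{ji}}.$$
Fix a model $M\supset A$. By the previous paragraph, the class of $h(e',e'')$ modulo $I_{ji}$ depends only on $\tp(e'/M)$ and $\tp(e''/M)$. As $\val$ is constant on each non-zero class, the non-empty set
$$\Delta=\{\val h(e',e'')\mid e',e''\in\E,\ h(e',e'')\notin I_{ji}\}$$
is small. It is also invariant under $\Aut(\M/A)$, so its elements are algebraic over $A$, and $\Delta\subset A$.

Let $\delta\in\Delta$. All elements of $I_{ji}$ have value greater than $\delta$, so the $A$-formula $\val h(e',e'')>\delta$ defines an equivalence relation on $\E$, with a small number of classes. By compactness, it defines an equivalence relation on an $A$-definable set containing $\E$. The class of $e$ is an imaginary with a small orbit over $A$, so it belongs to $A$. Therefore all the elements of $\E$ are equivalent, which contradicts $\delta\in\Delta$. The claim is proved.

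Let $\sigma\in\Aut(\M/A)$. By the claim, $\sigma e$ is separated. If $P\equiv\sum_ja_je_j$ modulo $\mathfrak{p}$, then $\sigma P\equiv\sum_j\sigma(a_j)\,\sigma e_j$ modulo $\mathfrak{p}$, because $\sigma$ fixes the polynomials \eqref{relations}. Thus
$$\val P(c)=\min_j(\val a_j+\gamma_j),\qquad\val(\sigma P)(c)=\min_j(\sigma(\val a_j)+\gamma_j).$$
Since $\sigma$ preserves every $C_{ji}$, it preserves the valuation of $c$.
\end{proof}

\subsection{Canonical elements}

\begin{definition}
An element $z$ of $\N^{eq}$ is \textit{$A$-canonical} if there is a definable function $f$ such that $(\sigma f)(c)=z$ for all $\sigma\in\Aut(\M/A)$. We call $f$ a \textit{witness} for $z$. The set $\Gamma_A(c)$ consists of the $A$-canonical elements of $\Gamma(\N)$, and $k_A(c)$ of the $A$-canonical elements that lie in some $A$-definable $k$-internal set. For a frame $e$, we write $k_A^e(c)$ for the set of elements of $k_A(c)$ that have an $Ae$-definable witness.
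\end{definition}

Note that $k^e_A(c)\subset\dcl(Aec)$, and that $k_A^e(c)$ does not change when $e$ is replaced by an $A$-conjugate.

\begin{proposition}\label{generators}
Suppose that the valuation of $c$ is $A$-invariant, and let $e$ be a separated frame. Then each $\gamma_j$ is in $\Gamma_A(c)$. Moreover, for each $j$ we can write $\rv e_j(c)=\theta\eta$, where:
\begin{itemize}
\item $\theta\in\RV(\N)$ is $A$-canonical, with an $Ae$-definable witness.
\item $\eta\in\RV(\N)$ has its value in $\Gamma(A)$, and belongs to $\dcl(Ae\,k^e_A(c))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\E$ be the set of $A$-conjugates of $e$. They are all separated, which gives the first assertion. Fix $j$, and let
$$J=\{i\leq j\mid\gamma_j-\gamma_i\in\Gamma(\M)\},\qquad j_0=\min J.$$
For $i\in J$, put $\delta_i=\gamma_i-\gamma_{j_0}$. It is the least element of $C_{ij_0}$, so $\delta_i\in A$. For $e',e''\in\E$ and $l<i\leq j$, we have
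\begin{equation}\label{strict}
\val g_{il}(e',e'')\geq\gamma_i-\gamma_l,\quad\text{strictly if exactly one of $i$, $l$ is in $J$,}
\end{equation}
since in that case $\gamma_i-\gamma_l\notin\Gamma(\M)$. Taking $i=j_0$, we see that $\theta=\rv e'_{j_0}(c)$ does not depend on $e'\in\E$. So $\theta$ is canonical.

For $i\in J$, let $V_i=\{a\in K\mid\val a\geq\delta_i\}/\{a\in K\mid\val a>\delta_i\}$. This is an $A$-definable $k$-line, whose non-zero vectors are the elements of $\RV$ of value $\delta_i$. Let $V=\bigoplus_{i\in J}V_i$, and for $e'\in\E$ put
$$v(e')=\big(\rv(e'_i(c)/e'_{j_0}(c))\big)_{i\in J}\in V(\N).$$
By \eqref{strict}, the submatrix $(g_{il}(e',e''))_{i,l\in J}$ induces a unipotent $k$-linear automorphism $\bar g(e',e'')$ of $V$. The indices outside $J$ contribute only terms of strictly larger value, both to $e''_i(c)=\sum_lg_{il}(e',e'')e'_l(c)$ and to the product \eqref{cocycle}. Therefore, on $\E$,
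$$v(e'')=\bar g(e',e'')\,v(e'),\qquad\bar g(e',e''')=\bar g(e'',e''')\,\bar g(e',e'').$$

The map $\bar g$ involves only the first $j+1$ terms of each frame. By compactness, there is an $A$-definable set $\E'$ of such truncated frames, containing the truncations of the elements of $\E$, on which $\bar g$ is defined and satisfies the second identity. Hence
$$(e',y)\sim(e'',\bar g(e',e'')y)$$
is an $A$-definable equivalence relation on $\E'\times V$. The quotient $S$ is an $A$-definable $k$-vector space, and each $e'\in\E'$ gives an $Ae'$-definable isomorphism $\iota_{e'}:V\to S$. In particular $S$ is $k$-internal. By the first identity, $\zeta=\iota_{e'}(v(e'))$ does not depend on $e'\in\E$, so $\zeta\in k_A^e(c)$. We take for $\eta$ the $j$-th coordinate of $v(e)=\iota_e^{-1}(\zeta)$.
\end{proof}

\section{Forking and dividing}\label{forking}

\subsection{Basic facts}
A definable set $X$ \textit{divides} over a small set $B$ if there are $N<\omega$ and $(\sigma_i)_{i<\omega}$ in $\Aut(\M/B)$ such that $\bigcap_{i\in P}\sigma_iX=\emptyset$ for every $P\subset\omega$ of size $N$. It \textit{forks} over $B$ if it is covered by finitely many sets that divide over $B$. Neither notion changes when $B$ is replaced by $\acl(B)$. For $C\subset\N^{eq}$, we write $C\ind{B}\M$ if no finite tuple of $C$ has a type over $\M$ that forks over $B$. The set $B$ is an \textit{extension base} if no type over $B$ forks over $B$. Models are extension bases.

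\begin{fact}\label{basic}
Let $X$ be a definable set, and $B$ a small set.
\begin{enumerate}
\item $X$ does not fork over $B$ if and only if it belongs to a global type that does not fork over $B$. A global type forks if and only if it divides. If $C\ind{B}\M$ and $B\subset B'$, then $\dcl(B'C)\ind{B'}\M$.
\item If $X$ divides over $B$ and $C$ is small, then $X$ divides over $BC'$ for some $C'\equiv_BC$ \textup{(\cite{Hos}, Lemma 4.10)}.
\item If a global type $p$ does not fork over a model $M$, and $\varphi(x,y)$ is an NIP formula, then $\{b\mid\varphi(x,b)\in p\}$ is invariant under $\Aut(\M/M)$.
\item In an NTP$_2$ theory, forking equals dividing over extension bases \textup{(\cite{CK}, Theorem 1.2)}.
\item In an NIP theory, if $\varphi(z,d)$ does not fork over a model $M$, then some formula $\chi\in\tp(d/M)$ is such that $\varphi(z,d')$ does not fork over $M$ for any $d'\models\chi$.
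\end{enumerate}
\end{fact}

We recall why (3) and (5) hold. If (3) failed, there would be an $M$-indiscernible sequence $(b_i)_i$ with $\neg(\varphi(x,b_0)\leftrightarrow\varphi(x,b_1))\in p$. As this formula does not divide, $\varphi(a,b_i)$ would alternate infinitely often for some $a$. For (5), NIP gives an $N$, depending only on $\varphi$, such that every inconsistent indiscernible family of instances of $\varphi$ is $N$-inconsistent. So the set of $d$ for which $\varphi(z,d)$ divides over $M$ is type-definable over $M$, and (4) applies.

\begin{remark}\label{transfer}
By Corollary \ref{orth}, an $A$-definable subset of a sort of $\Gamma^{eq}$ is definable in the ordered group $\Gamma$ over $\Gamma^{eq}(A)$. So the $A$-conjugates of a definable subset of $\Gamma^s$ are its $\Gamma^{eq}(A)$-conjugates in $\Gamma$, and it forks over $A$ in $\M$ if and only if it forks over $\Gamma^{eq}(A)$ in $\Gamma$. The same holds for $k$.

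If $M$ is a model, an $M$-definable $k$-internal set is in $M$-definable bijection with a subset of a sort of $k^{eq}$. By (1) and (2) above, a global type does not fork over $A$ if and only if it forks over no model containing $A$. So $k_A(c)\ind{A}\M$ says that, for every model $M\supset A$, the corresponding type of the pure field $k$ does not fork over $k(M)$.
\end{remark}

\subsection{Further results}

\begin{lemma}\label{canonicalNF}
If $c\ind{A}\M$ and $z$ is a finite tuple of $A$-canonical elements, then $z\ind{A}\M$.
\end{lemma}

\begin{proof}
Let $f_b$ be a witness for $z$, with parameter $b$. Suppose that some $Y\in\tp(z/\M)$ divides over $A$. Then $Y$ divides over $Ab'$ for some $b'\equiv_Ab$. Hence so does its preimage under the $Ab'$-definable map $f_{b'}$. This preimage divides over $A$, and it contains $c$ because $f_{b'}(c)=z$. This is a contradiction.
\end{proof}

\begin{definition}
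Let $M$ be a model. An \textit{$M$-box} is a set $f^{-1}(Y\times Z)$, where $f:D\to S\times\Gamma^s$ is $M$-definable, $D\subset K^n$, $S$ is a sort of $k^{eq}$, and $Y\subset S$, $Z\subset\Gamma^s$ are definable sets with $Y\times Z\subset f(D)$. It is \textit{non-forking} if neither $Y$ nor $Z$ forks over $M$.
\end{definition}

\begin{lemma}\label{boxND}
A definable set $X$ that contains a non-forking $M$-box does not divide over $M$.
\end{lemma}

\begin{proof}
Let $f^{-1}(Y\times Z)\subset X$ be such a box, let $N<\omega$, and let $(\sigma_i)_{i<\omega}$ be in $\Aut(\M/M)$. Since $Y$ does not divide over $M$, Ramsey's theorem gives an infinite set of indices on which any $N$ of the $\sigma_iY$ have a common point. Shrink this set so that the same holds for $Z$, and choose $N$ indices in it. Take $y$ in the corresponding $\sigma_iY$, and $z$ in the corresponding $\sigma_iZ$. As each $\sigma_i$ fixes $f$, the fibre $f^{-1}(y,z)$ is non-empty and lies in all the corresponding $\sigma_iX$.
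\end{proof}

\section{Main results}\label{main}

\subsection{Global types}
Let $c$ be a finite tuple from $K(\N)$. We keep the notations of section \ref{valuations}.

\begin{lemma}\label{chart}
Suppose that the valuation of $c$ is $A$-invariant, and that $(\gamma_j)_j\ind{A}\M$. Let $M$ be a model that contains $A$ and a separated frame $e$, and let $X\in\tp(c/\M)$. Then there is an $M$-definable map $f=(f_k,f_\Gamma):D\to S\times\Gamma^s$, with $c\in D$ and $S$ a sort of $k^{eq}$, such that:
\begin{itemize}
\item $f_\Gamma(c)=(\gamma_j)_{j<s}$ and $f_k(c)\in\dcl(M\,k^e_A(c))$.
\item Every $x\in D(\N)$ with $f(x)=f(c)$ belongs to $X$.
\end{itemize}
\end{lemma}

\begin{proof}
By Fact \ref{QE}, membership of $x$ in $X$ depends only on $\rv P_1(x),\dots,\rv P_r(x)$, for some $P_l\in F[x]$. Write $P_l=Q_l+\sum_{j<s}a_{lj}e_j$ with $Q_l\in\mathfrak{p}$. The $Q_l$ are $F$-linear combinations of finitely many of the polynomials \eqref{relations}, whose coefficients are in $A$. Let $D$ be the $M$-definable set where these finitely many polynomials vanish and no $e_j$ with $j<s$ does. For $x\in D$ put $h(x)=(\rv e_j(x))_{j<s}$, and let $\xi=h(c)$.

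Suppose that $x\in D(\N)$ and $h(x)=\xi$. If $P_l(c)=0$, then all the $a_{lj}$ vanish and $P_l(x)=0$. Otherwise, by separatedness,
$$\val(P_l(x)-P_l(c))>\min_j(\val a_{lj}+\gamma_j)=\val P_l(c).$$
In both cases $\rv P_l(x)=\rv P_l(c)$, so $x\in X$. Thus $\xi$ belongs to the definable set $W=\{y\in\RV^s\mid h^{-1}(y)\subset X\}$.

By Facts \ref{QE} and \ref{QERV}, membership of $y$ in $W$ depends only on $\val(y)$ and on finitely many terms $\rho_n(uy^\alpha)$, with $u\in\RV(\M)$. Consider one of these terms. If $\val(u\xi^\alpha)\notin n\Gamma$, the term equals $1$ for every $y$ with $\val(y)=\val(\xi)$. Suppose instead that $\val(u\xi^\alpha)\in n\Gamma$. Then the coset $\val(\xi^\alpha)+n\Gamma$ is an element of $\M^{eq}$. It is definable over $(\gamma_j)_j$, so its type over $\M$ does not fork over $A$, and therefore it belongs to $A$. As $M$ is a model, there is $m\in\RV(M)$ with $\val(m\xi^\alpha)\in n\Gamma$. For every $y$ with $\val(y)=\val(\xi)$ we have
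$$\rho_n(uy^\alpha)=\rho_n(um^{-1})\,\rho_n(my^\alpha).$$
Let $f_\Gamma=\val\circ h$, and let $f_k(x)$ be the tuple of the $\rho_n(m\,h(x)^\alpha)$, for the terms of this second kind. If $f(x)=f(c)$, then $h(x)\in W$, so $x\in X$.

It remains to see that each $\rho_n(m\xi^\alpha)$ is in $\dcl(M\,k^e_A(c))$. Multiplying the decompositions of Proposition \ref{generators}, we get $\xi^\alpha=\theta\eta$, with $\theta$ and $\eta$ as in that proposition. Since $\val\eta\in\Gamma(A)$, the coset $\val\theta+n\Gamma$ is in $A$. The elements of $\RV/\RV^{(n)}$ above this coset form an $A$-definable torsor of $k^*/(k^*)^n$, which is $k$-internal. So the class of $\theta$ modulo $\RV^{(n)}$ is in $k^e_A(c)$. Finally, $\rho_n(m\theta\eta)$ is definable from $m$, $\eta$ and this class.
\end{proof}

With Remark \ref{transfer}, the next theorem gives Theorem \ref{introTypes}.

\begin{theorem}\label{mainTypes}
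The following conditions are equivalent:
\begin{enumerate}
\item $c\ind{A}\M$.
\item The valuation of $c$ is $A$-invariant, $\Gamma_A(c)\ind{A}\M$, and $k_A(c)\ind{A}\M$.
\item The valuation of $c$ is $A$-invariant, $(\gamma_j)_j\ind{A}\M$, and $k^e_A(c)\ind{A}\M$ for some separated frame $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Quantifier-free formulas of valued fields are NIP, because the theory of algebraically closed valued fields is. By Fact \ref{basic}(3), the valuation of $c$ is $M$-invariant for every model $M\supset A$, so it is $A$-invariant by Proposition \ref{descent}. The rest of (2) is Lemma \ref{canonicalNF}. Next, (2) implies (3) by Propositions \ref{descent} and \ref{generators}.

Assume (3), and suppose that some $X\in\tp(c/\M)$ divides over $A$. Apply Fact \ref{basic}(2) to a model containing $A$ and $e$. We find that $X$ divides over a model $M$ which contains $A$ and an $A$-conjugate of $e$. This conjugate is separated and gives the same set $k^e_A(c)$, so we may assume that it is $e$. Let $f$ be given by Lemma \ref{chart}. Then $f(c)$ belongs to the definable set
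\begin{equation}\label{good}
G=\{(y,z)\mid\emptyset\neq f^{-1}(y,z)\subset X\}.
\end{equation}
By Corollary \ref{orth}, we have $f(c)\in Y\times Z\subset G$ for some definable $Y$ and $Z$. By (3) and Fact \ref{basic}(1), $f_k(c)\ind{M}\M$ and $f_\Gamma(c)\ind{M}\M$. So $f^{-1}(Y\times Z)$ is a non-forking $M$-box inside $X$, which contradicts Lemma \ref{boxND}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introModels}]
If $c\ind{M}\M$, then the valuation of $c$ is $M$-invariant, and $\dcl(M'c)\ind{M'}\M$. Since $k(M')=k(M)$ and $\Gamma(M')=\Gamma(M)$, Remark \ref{transfer} gives the two independence relations.

Conversely, Lemma \ref{frameExists} gives a separated frame $e$ in $M'$. Then the $\gamma_j$ are in $\Gamma(M'c)$, and $k^e_M(c)\subset\dcl(M'c)$. By Remark \ref{transfer}, each element of $k^e_M(c)$ is interdefinable over $M$ with an element of $k^{eq}$, which must be in $k^{eq}(M'c)$. So condition (3) of the theorem holds over $M$.
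\end{proof}

The next example shows that, even for an invariant valuation, the elements definable over the base and $c$ do not detect forking.

\begin{example}\label{example}
Let $M$ be the real closure of $\R(t)$, with the $t$-adic valuation, and embed $\R((t^{\Q}))$ in $\M$ over $M$. Let $b_1,b_2\in\R[[t]]$ be algebraically independent over $M$. Take $\delta\in\Gamma(\N)$ above $\Q$, and below all the elements of $\Gamma(\M)$ that are above $\Q$. Take $\varepsilon\in K(\N)$ of value $\delta$, and $r\in\mathcal{O}(\N)$ with $\res(r)\notin k(\M)$. Put $c=(b_1+\varepsilon,b_2+\varepsilon r)$.

If $b'\equiv_Mb$, then $\val(b'_i-b_i)>\delta$, so $\rv(c_i-b'_i)=\rv(c_i-b_i)$. It follows that
$$\val\Big(\sum a_{ij}(c_1-b'_1)^i(c_2-b'_2)^j\Big)=\min\big(\val a_{ij}+(i+j)\delta\big)$$
for all $a_{ij}\in F$. Hence the valuation of $c$ is $M$-invariant, and $\res(r)$ is $M$-canonical. For every $P\in M[x]$ we have $\rv P(c)=\rv P(b)$, so $c\equiv_Mb$. Thus $k^{eq}(Mc)=k^{eq}(M)$ and $\Gamma(Mc)=\Gamma(M)$. However, we may choose $r$ with $u<\res(r)<2u$, for some positive infinitesimal $u\in k(\M)$. This interval divides over $\R$, so $\tp(c/\M)$ forks over $M$.
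\end{example}

\subsection{Definable sets}
Over a maximal model, Lemmas \ref{frameExists} and \ref{chart} provide boxes. To bring them down to an arbitrary model, we need a well placed maximal immediate extension.

\begin{lemma}\label{goodMaximal}
Let $M\subset B$ be models. There is a maximal immediate extension $M'\subset F$ of $M$ such that $\tp(M'/B)$ is finitely satisfiable in $M$, and every $M'B$-definable subset of a sort of $k^{eq}$ is $B$-definable.
\end{lemma}

\begin{proof}
Call a subfield $L\supset B$ of $F$ \textit{good} if $\rho_n(\rv(L))\subset\dcl(B)$ for all $n\geq0$. The field $B$ is good, and goodness passes to immediate extensions and to unions of chains. By Corollary \ref{orth}, the last requirement holds if the compositum $M'B$ is good.

The group $\varprojlim_{n\geq1}k(M)^*/(k(M)^*)^n$ is pure-injective (\cite{Fuchs}, section 39), and $k(M)^*$ is pure in $\RV(M)$. So the natural map from $k(M)^*$ to this group extends to $\RV(M)$. Let $\ac_n:\RV(M)\to k(M)^*/(k(M)^*)^n$ be the components of such an extension. Then $\ac_n=\rho_n$ on the elements whose value is in $n\Gamma$, and each fibre of $\val$ in $\RV(M)$ meets the kernel of $\ac_n$.

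We build a continuous increasing chain $(M_\nu)_\nu$ of Henselian immediate extensions of $M_0=M$ inside $F$. We require that $\tp(M_\nu/B)$ be finitely satisfiable in $M$, and that the Henselization $B_\nu$ of $M_\nu B$ be good. Immediate extensions of $M$ have bounded size, so it is enough to extend properly any $M_\nu$ that is not maximal.

Let $(a_i)_i$ be a pseudo-Cauchy sequence of $M_\nu$ with no pseudo-limit in $M_\nu$, such that $\delta_i=\val(a_{i+1}-a_i)$ is strictly increasing. For each $i$ and each $l\geq1$, choose $t_{il}\in M$ of value $\delta_i$ with $\ac_{l!}(\rv t_{il})=1$. Fix an ultrafilter on the pairs $(i,l)$ that contains all the sets $\{(i,l)\mid i\geq i_0,\ l\geq l_0\}$. Let $m\in F$ realize the limit of the types $\tp(a_{i+1}+t_{il}/B_\nu)$. Then $m$ is a pseudo-limit of $(a_i)_i$. By Fact \ref{maximal}(2), the Henselization $M_{\nu+1}$ of $M_\nu(m)$ is a proper immediate extension of $M_\nu$. As $\tp(m/B_\nu)$ is finitely satisfiable in $M_\nu$, and $M_{\nu+1}\subset\dcl(M_\nu m)$, the type $\tp(M_{\nu+1}/B)$ is finitely satisfiable in $M$.

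We must check that $B_\nu(m)$ is good. If $(a_i)_i$ has no pseudo-limit in $B_\nu$, then $B_\nu(m)$ is an immediate extension of $B_\nu$, and we are done. Otherwise let $b\in B_\nu$ be a pseudo-limit, and put $\eta=\rv(m-b)$. We have $\rv(a_{i+1}+t_{il}-b)=\rv t_{il}$, so $\tp(\eta/B_\nu)$ is the limit of the types of the $\rv t_{il}$. Since the $\delta_i$ are pairwise distinct, no non-zero multiple of $\val\eta$ is in $\val(B_\nu)$. Hence every element of $\rv(B_\nu(m))$ has the form $u\eta^j$, with $u\in\rv(B_\nu)$ and $j\in\Z$.

Suppose that $\val(u\eta^j)\in n\Gamma$. If $n=0$, then $j=0$ and there is nothing to prove. If $n\geq1$, then for almost all $(i,l)$ the element $t=\rv t_{il}$ satisfies $\val(ut^j)\in n\Gamma$ and $\ac_n(t)=1$. For two such elements $t$ and $t'$, we get $\rho_n((t/t')^j)=\ac_n((t/t')^j)=1$. So $\rho_n(ut^j)$ does not depend on $t$. This common value is in $\dcl(B)$ because $B_\nu$ is good, and $\rho_n(u\eta^j)$ is equal to it.
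\end{proof}

The next theorem contains Theorem \ref{introSets}.

\begin{theorem}\label{mainSets}
Let $X\subset K^n$ be definable, and let $M$ be a model.
\begin{enumerate}
\item If $X$ does not fork over $M$, then $X$ contains a non-forking $M$-box.
\item If $k$ is NTP$_2$, then the converse holds.
\item If $k$ is NTP$_2$, then $X$ does not divide over $A$ if and only if it contains a non-forking $M$-box for every model $M\supset A$. If $A$ is an extension base, this is also equivalent to $X$ not forking over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $B\supset M$ be a model over which $X$ is defined, and let $M'$ be given by Lemma \ref{goodMaximal}. Take $c\in X(\N)$ with $c\ind{M}\M$. Then $c\ind{M'}\M$. By Theorem \ref{mainTypes} and Lemma \ref{frameExists}, we can apply Lemma \ref{chart} with $M'$ as both the base and the model. We get an $M'$-definable map $f$ such that $f(c)$ belongs to the set $G$ of \eqref{good}.

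The set $G$ is $M'B$-definable. By Corollary \ref{orth} we have $f(c)\in Y\times Z\subset G$, where $Y$ is $M'B$-definable and $Z$ is definable in $\Gamma$ over $\val(M'B)$. By the choice of $M'$, the set $Y$ is $B$-definable. Since $f(c)\ind{M'}\M$, neither $Y$ nor $Z$ forks over $M'$. As $M'$ and $M$ have the same residue field and value group, neither forks over $M$, by Remark \ref{transfer}.

Write $f=f_m$ and $Z=Z_{d(m)}$. Here $m$ is a finite tuple from $M'$, the family $(Z_d)_d$ is definable in $\Gamma$ without parameters, and $d(m)$ is a tuple of values $\val R_i(m)$ with $R_i$ polynomials over $B$ and $R_i(m)\neq0$. Ordered Abelian groups are NIP \cite{GS}. By Fact \ref{basic}(5), there is a formula $\chi$ over $\Gamma(M)$, true of $d(m)$, such that $Z_d$ does not fork over $\Gamma(M)$ for any $d\models\chi$. Consider the following conditions on a tuple $m'$:
\begin{itemize}
\item $f_{m'}$ is a partial map from $K^n$ to $S\times\Gamma^s$.
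\item No $R_i(m')$ vanishes, and $d(m')$ satisfies $\chi$.
\item $Y\times Z_{d(m')}$ lies in the image of $f_{m'}$, and its preimage lies in $X$.
\end{itemize}
They form a formula over $B$, which is true of $m$. By finite satisfiability it is true of some $m'$ in $M$. Then $f_{m'}^{-1}(Y\times Z_{d(m')})$ is a non-forking $M$-box inside $X$.

(2) If $k$ is NTP$_2$, then so is $T$ (\cite{Che}, Theorem 7.6). Apply Lemma \ref{boxND} and Fact \ref{basic}(4).

(3) By Fact \ref{basic}(2), $X$ divides over $A$ if and only if it divides over some model containing $A$. The result follows from (1), (2) and Fact \ref{basic}(4).
\end{proof}

\subsection{Pseudo-local fields}
From now on, $k$ is pseudofinite and $\Gamma\equiv\Z$. We will put a canonical measure on the completions of a quantifier-free type, by parametrizing them with sections of Galois groups.

We use three facts about pseudofinite fields. An extension of pseudofinite fields is elementary if and only if the smaller one is relatively algebraically closed in the larger one. Two pseudofinite fields with a common relatively algebraically closed subfield are elementarily equivalent over it \cite{Ax}. Finally, a field of characteristic zero with absolute Galois group $\widehat\Z$ is relatively algebraically closed in some pseudofinite field. For this last fact, extend a topological generator to a generic automorphism and take the fixed field \cite{CH}.

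For a Henselian field $E$ of residue characteristic zero, let $G_E$ be the absolute Galois group and $I_E$ the inertia group. By ramification theory (\cite{EP}, chapter 5), $G_E/I_E$ is the absolute Galois group of $\res(E)$, and $I_E$ is functorially isomorphic to the group of homomorphisms from $(\Q\otimes\val(E))/\val(E)$ to the roots of unity. The group $G_E$ acts on $I_E$ by conjugation through the cyclotomic character $\chi$. In particular
$$G_F=\langle\tau\rangle\rtimes\langle\phi\rangle\cong\widehat\Z\rtimes\widehat\Z,\qquad\phi\tau\phi^{-1}=\tau^{\chi(\phi)},$$
where $\tau$ generates $I_F$ and $\phi$ lifts a generator of $G_F/I_F$.

Let $c$ be a finite tuple from $K(\N)$, let $L$ be the Henselization of $F(c)$ in $K(\N)$, and let $\pi:G_L\to G_F$ be the restriction map. Let $\Sigma$ be the set of continuous homomorphic sections $s$ of $\pi$ with $s(I_F)\subset I_L$. For $s\in\Sigma$, let $E_s\subset L^{alg}$ be the fixed field of $s(G_F)$. The restriction $G_{K(\N)}\to G_F$ is an isomorphism which matches the inertia groups, since it is one on the inertia groups and on the quotients. Its inverse gives a section $s_0\in\Sigma$, with $E_{s_0}=L^{alg}\cap K(\N)$.

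Any $\tau'\in\pi^{-1}(\tau)\cap I_L$ and any $\phi'\in\pi^{-1}(\phi)$ satisfy $\phi'\tau'\phi'^{-1}=\tau'^{\chi(\phi)}$. So $s\mapsto(s(\tau),s(\phi))$ identifies $\Sigma$ with
$$(\pi^{-1}(\tau)\cap I_L)\times\pi^{-1}(\phi).$$
This is a product of two cosets of compact groups. We give $\Sigma$ the product topology, and the product $\lambda$ of the normalized Haar measures. For every open normal subgroup $H$ of $G_L$, reduction modulo $H$ divides $\Sigma$ into finitely many clopen classes \textit{of equal measure}. This property characterizes $\lambda$, and it does not refer to $\tau$ or $\phi$.

\begin{lemma}\label{sections}
For every $s\in\Sigma$, the valued field $E_s$ is contained in an elementary extension of $F$. The type $p_s$ of $c$ over $F$ is the same in all such extensions, and the map $s\mapsto p_s$ is continuous.
\end{lemma}

\begin{proof}
The map $\pi$ restricts to an isomorphism $G_{E_s}\to G_F$, which sends $I_{E_s}=s(G_F)\cap I_L$ onto $I_F$. This has two consequences. First, the restriction map between the absolute Galois groups of $\res(E_s)$ and $\res(F)$ is an isomorphism. Second, by duality, the map
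$$(\Q\otimes\val(F))/\val(F)\longrightarrow(\Q\otimes\val(E_s))/\val(E_s)$$
is an isomorphism, so $\val(E_s)/\val(F)$ is torsion-free and divisible. Let $1$ be the least positive element of $\val(F)$. We have $\val(E_s)\subset\Q\otimes\Gamma(\N)$, and in the latter group every element between $0$ and $1$ is a rational multiple of $1$. So $1$ is still the least positive element of $\val(E_s)$, and $\val(E_s)/\Z$ is divisible. Thus $\val(E_s)$ is a $\Z$-group, and an elementary extension of $\val(F)$.

Let $k'$ be a pseudofinite field in which $\res(E_s)$ is relatively algebraically closed. Then so is $\res(F)$, hence $\res(F)\prec k'$. Take a Henselian extension of $E_s$ with residue field $k'$ and value group $\val(E_s)$. It is an elementary extension of $F$ by Fact \ref{maximal}(1).

Now let $E'\succ F$ be any valued field containing $E_s$. The absolute Galois group of $\res(E')$ maps onto that of $\res(F)$, hence onto that of $\res(E_s)$. So $\res(E_s)$ is relatively algebraically closed in $\res(E')$, and its type in $\res(E')$ does not depend on $E'$. Also $\val(E_s)\prec\val(E')$, as they are $\Z$-groups with the same least positive element. In particular, the maps $\rho_n$ of $E'$ restrict to those of $E_s$. By Facts \ref{QE} and \ref{QERV}, the type of $E_s$ in $E'$ does not depend on $E'$.

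Finally, let $X\in p_s$. We have shown that the elementary diagram of $F$ and the quantifier-free diagram of $E_s$ together imply $c\in X$. By compactness, $E_s$ can be replaced here by a finite extension $E_0\subset E_s$ of $L$. The set of $s'\in\Sigma$ such that $s'(\tau)$ and $s'(\phi)$ fix $E_0$ is an open neighbourhood of $s$, on which $X\in p_{s'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introLocal}]
The first condition implies the second by Theorem \ref{mainTypes}. The third implies the first, because a set that divides over $A$ has measure zero for every $\Aut(\M/A)$-invariant measure.

Suppose that the valuation of $c$ is $A$-invariant. By Lemma \ref{sections}, the formula
$$\mu(X)=\lambda(\{s\in\Sigma\mid X\in p_s\})$$
defines a Keisler measure. If $X\in\tp(c/\M)=p_{s_0}$, then the set on the right is open and non-empty, so $\mu(X)>0$. Hence $\tp(c/\M)$ is in the support of $\mu$.

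Let $\sigma\in\Aut(\M/A)$. By invariance, $\sigma$ extends to an automorphism of the valued field $F(c)$ that fixes $c$. It extends further to $L$, and then to an automorphism $\hat\sigma$ of the valued field $L^{alg}$. Conjugation by $\hat\sigma$ acts on $G_L$ and on $G_F$, commutes with $\pi$, and preserves the inertia groups. So it induces a permutation $s\mapsto s^\sigma$ of $\Sigma$. This permutation sends the classes modulo $H$ to the classes modulo $\hat\sigma H\hat\sigma^{-1}$, so it preserves $\lambda$. Moreover $E_{s^\sigma}=\hat\sigma(E_s)$, so $p_{s^\sigma}=\sigma p_s$ by the uniqueness in Lemma \ref{sections}. Therefore $\mu$ is invariant under $\sigma$, and the third condition holds.

The last assertion of the theorem follows by Fact \ref{basic}(1).
\end{proof}

\end{document}
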